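\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[centering,totalwidth=390pt,totalheight=610pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cg}{\mathcal G}
\newcommand{\ck}{\mathcal K}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\AInj}{\mathrm{AInj}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\el}{\mathrm{el}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}

\title{Weak equivalences as algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourke proved that the weak equivalences of a combinatorial model category are the morphisms underlying the algebras for a multimonad, and that a monad suffices exactly when they are closed under products. We give short proofs of both theorems, and of the corresponding result for topological spaces, using only textbook facts. The generating cones are read off from lifting problems, and closure under products reduces each cone to one of its legs. Free algebras are cut out of Quillen's ordinary small object construction by a single joint equaliser.
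\end{abstract}

\maketitle

\section{Introduction}

Let us say that a monad \emph{detects} a class of objects if the members of the class are exactly the objects admitting an algebra structure. The fibrations of a combinatorial model category $\cc$ are detected by a monad on the arrow category $\Arr(\cc)$, an algebra structure being a choice of lifts against the generating trivial cofibrations \cite{Garner}. Bourke \cite{Bourke} determined when the same is true of the class $W$ of weak equivalences. His first main theorem says that $W$ is detected by a monad, or by an accessible monad, if and only if it is a small injectivity class, if and only if it is closed under products. His second says that $W$ is always a small cone injectivity class and is always detected by a multimonad.

The proofs in \cite{Bourke} have three substantial inputs.
\begin{itemize}
\item The category $W$ is accessible. This assertion of Smith is proved in \cite{Rosicky} from the limit theorem of Makkai and Par\'e \cite{MP}.
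\item Small injectivity and cone injectivity classes can be recognised by their accessibility, by theorems of Ad\'amek and Rosick\'y \cite[4.8 and 4.17]{AR}. This step uses the uniformization theorem.
\item Objects with chosen extensions are monadic, by Kelly's transfinite construction of free algebras \cite{Kelly} and Beck's theorem. For cones one uses the limit theorem again, followed by the monadicity theorem of Diers \cite{Diers}.
\end{itemize}
There are alternatives to each. Raptis and Rosick\'y \cite{RR} prove the accessibility of $W$, under extra hypotheses, by the fat small object argument. Injectivity classes can also be recognised through pure subobjects, by a theorem of Rosick\'y, Ad\'amek and Borceux \cite{RAB}. Nikolaus \cite{Nikolaus} constructs free algebraically fibrant objects directly when trivial cofibrations are monic. The recent accounts \cite{BBS,Berg} construct free algebras without that hypothesis, from chains in which identifications are made at every stage.

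Our aim is to prove both theorems without the three inputs or any of these substitutes. Two observations make this possible. The first is that the weak equivalences can be described directly. Let $R$ replace a morphism by a fibration. A lifting problem against $RA$, for $A$ a small arrow, determines a cone: it consists of those maps from $A$ to small arrows which make the problem solvable. These cones define $W$, and if $W$ is closed under products then one leg of each cone is enough. The second observation is that Quillen's original construction, with all its redundant cells, is already a \emph{weakly} free object with chosen extensions. The free one is the joint equaliser of its endomorphisms.

The setting of injectivity in arrow categories, and the notion of algebraic cone injective, are taken from \cite{Bourke}. The use of $R$ to study $W$ is standard \cite{Dugger,Rosicky}. The reduction to one leg is the product argument by which McKinsey \cite{McKinsey} removed disjunctions from axioms. The equaliser argument is Freyd's, from the proof of the adjoint functor theorem \cite[V.6]{MacLane}, and its extension to multiadjoints is due to Diers \cite{DiersFamilies}. Jurka, Perutka and Vok\v{r}\'{\i}nek \cite{JPV} also use cell attachment to obtain solution sets, for cones with epimorphic legs. Our contribution is to see that, given Lemmas~\ref{lem:weak} and~\ref{lem:tests}, these elementary arguments are enough.

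Section~\ref{sec:monads} proves the first main theorem, which is Theorem~\ref{thm:monad} here. On the way it recovers Bourke's monad for weak homotopy equivalences of spaces. Section~\ref{sec:cones} proves the second, Theorem~\ref{thm:multi}.

\section{Injectivity and monads detecting weak equivalences}\label{sec:monads}

\subsection{Conventions and background}

Categories are locally small, limits and colimits are small and chosen, and connected categories are non-empty. As in \cite{Bourke}, we assume the axiom of choice. A set of objects is \emph{weakly initial} if every object receives a map from one of them.

We need the following basic facts about a locally $\lambda$-presentable category $\ck$, for which see \cite[Chapter~1]{AR}. It is complete, cocomplete, and locally $\mu$-presentable for every regular $\mu\geq\lambda$. Each of its objects is $\mu$-presentable for some $\mu$. Its $\lambda$-presentable objects have a small skeleton $\ck_\lambda$, and each object $X$ is the colimit of the $\lambda$-filtered \emph{canonical diagram} of all maps $A\to X$ with $A\in\ck_\lambda$. Finally, $\Arr(\ck)$ is locally $\lambda$-presentable, and arrows between $\lambda$-presentable objects are $\lambda$-presentable in it.

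From model category theory we use the small object argument and Ken Brown's lemma, each recalled where it is needed.

\subsection{Weakly free algebraic injectives}

Let $J$ be a set of morphisms in a complete and cocomplete category $\ck$. A \emph{problem} in an object $C$ is a pair $(j,a)$ with $j\colon A\to B$ in $J$ and $a\colon A\to C$. We call $C$ \emph{injective} if $a$ extends along $j$ for each problem $(j,a)$. The class $\Inj(J)$ of injectives is closed under retracts.

An \emph{algebraic injective} $(C,c)$ is an object with a chosen extension $c(j,a)\colon B\to C$ for each problem. A map $h\colon C\to C'$ is a \emph{homomorphism} $(C,c)\to(C',c')$ if $h\circ c(j,a)=c'(j,ha)$ for all $(j,a)$. This gives a category $\AInj(J)$ with a forgetful functor $U$ to $\ck$. To find a left adjoint to $U$ is to find an initial object in each comma category $X/U$.

\emph{Quillen's chain} on $X$ begins with $X_0=X$ and takes colimits at limit ordinals. At a successor it attaches one cell for each problem in $X_\alpha$, by the pushout
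\begin{equation}\label{eq:chain}
\vcenter{\xymatrix{
\coprod_{(j,a)}A \ar[r] \ar[d]_{\coprod j} & X_\alpha \ar[d]\\
\coprod_{(j,a)}B \ar[r] & X_{\alpha+1}.}}
\end{equation}
Write $e_\alpha(j,a)\colon B\to X_{\alpha+1}$ for the cell attached for $(j,a)$. We assume the usual smallness condition:
\begin{itemize}
\item[(S)] For each $X$ there is a limit ordinal $\kappa$ such that, for each problem $(j,a)$ in $X_\kappa$, the map $a$ factors through some $\iota_\alpha\colon X_\alpha\to X_\kappa$ with $\alpha<\kappa$.
\end{itemize}
If the members of $J$ have $\lambda$-presentable domains, then (S) holds with $\kappa=\lambda$.

\begin{Lemma}\label{lem:weak}
If \textup{(S)} holds, then each $X/U$ has a weakly initial object.
\end{Lemma}

\begin{proof}
For each problem $(j,a)$ in $X_\kappa$ choose any factorisation $a=\iota_\alpha a'$ with $\alpha<\kappa$, and put
\[
t(j,a)=\iota_{\alpha+1}\circ e_\alpha(j,a').
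\]
This extends $a$ along $j$, so $(X_\kappa,t)$ is an algebraic injective.

Given $x\colon X\to U(C,c)$, define a cocone $h_\alpha\colon X_\alpha\to C$ by recursion. Put $h_0=x$, use the universal property at limit ordinals, and let $h_{\alpha+1}$ be the extension of $h_\alpha$ which sends each cell $e_\alpha(j,a')$ to $c(j,h_\alpha a')$. Then $h=h_\kappa$ satisfies $h\iota_0=x$. It is a homomorphism since, for the chosen factorisation of $a$,
\begin{equation}\label{eq:hom}
h\circ t(j,a)=h_{\alpha+1}\circ e_\alpha(j,a')=c(j,h_\alpha a')=c(j,ha).
\end{equation}
So $\iota_0\colon X\to U(X_\kappa,t)$ is weakly initial.
\end{proof}

Arbitrary choices suffice here because no equations relate the extensions chosen for different problems.

\begin{Lemma}[Freyd]\label{lem:Freyd}
A category with connected limits and a weakly initial object $L$ has an initial object.
\end{Lemma}

\begin{proof}
Let $e\colon E\to L$ be the joint equaliser of all endomorphisms of $L$. Then $E$ maps to every object. Given $g,g'\colon E\to Z$, take their equaliser $m\colon M\to E$ and any map $r\colon L\to M$. As $emr$ is an endomorphism of $L$ we have $emre=e$, and so $mre=1$ because $e$ is monic. Hence $g=gmre=g'mre=g'$.
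\end{proof}

\begin{Proposition}\label{prop:monad}
If \textup{(S)} holds, then $U$ has a left adjoint $F$ and the monad $T=UF$ detects $\Inj(J)$. If the members of $J$ have $\lambda$-presentable domains, then $T$ preserves $\lambda$-filtered colimits.
\end{Proposition}

\begin{proof}
Let $(C_d,c_d)$ be a diagram in $\AInj(J)$, with limit $\pi_d\colon C\to C_d$ in $\ck$. For a problem $(j,a)$ in $C$ the maps $c_d(j,\pi_da)$ form a cone, so the equations
\begin{equation}\label{eq:limit}
\pi_d\circ c(j,a)=c_d(j,\pi_da)
\end{equation}
define an algebraic injective $(C,c)$. A map into it is a homomorphism exactly when its composites with the $\pi_d$ are. Thus $U$ creates limits and each $X/U$ is complete. Lemmas~\ref{lem:weak} and~\ref{lem:Freyd} now give the left adjoint.

On choosing extensions, an injective object becomes $UZ$ for some $Z$, and the counit gives it the $T$-algebra structure $U\varepsilon_Z$. Conversely, a $T$-algebra $X$ is a retract of the injective object $UFX$, and so is injective.

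Now let the domains be $\lambda$-presentable, and let $(C_d,c_d)$ be a $\lambda$-filtered diagram with colimit $k_d\colon C_d\to C$ in $\ck$. Each problem in $C$ has the form $(j,k_da)$, and we put $c(j,k_da)=k_d\circ c_d(j,a)$. This is well defined, since two presentations of a problem become equal further along the diagram, whose maps are homomorphisms. A map out of $(C,c)$ is a homomorphism exactly when its composites with the $k_d$ are. So $U$ preserves $\lambda$-filtered colimits, and hence so does $UF$.
\end{proof}

This already covers topological spaces. The squares used below are a form of Smith's criterion for weak homotopy equivalences, reported in \cite{DI}.

\begin{Corollary}[Bourke]\label{cor:top}
The weak homotopy equivalences are detected by a monad on $\Arr(\Top)$.
\end{Corollary}

\begin{proof}
A map $f\colon Y\to Z$ is a weak homotopy equivalence exactly when its mapping path fibration $Y\times_ZZ^{[0,1]}\to Z$ is one, that is, when this fibration lifts against $S^{n-1}\to D^n$ for all $n\geq0$ \cite[\S2.4]{Hovey}. By the exponential law, this says that $f$ is injective to the squares of inclusions
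\[
\xymatrix{
S^{n-1}\times\{0\} \ar[r] \ar[d] & D^n\times\{0\} \ar[d]\\
(S^{n-1}\times[0,1])\cup(D^n\times\{1\}) \ar[r] & D^n\times[0,1],}
\]
regarded as morphisms from the left column to the right.

Both rows are finite CW pairs, so both components of Quillen's chain are sequences of relative cell complexes. In such a sequence each stage embeds in the colimit, and a map from a compact space to the colimit factors through a finite stage \cite[\S2.4]{Hovey}. The two components of a map from the left column to $X_\omega$ therefore factor through a common stage, and the resulting square commutes. So (S) holds with $\kappa=\omega$, and Proposition~\ref{prop:monad} applies.
\end{proof}

\subsection{Lifting problems and weak equivalences}\label{sec:tests}

Let $\cc$ be a combinatorial model category, with weak equivalences $W$, generating cofibrations $I$ and generating trivial cofibrations $I'$. Fix a regular cardinal $\lambda$ such that $\cc$ is locally $\lambda$-presentable and the members of $I\cup I'$ have $\lambda$-presentable domains and codomains. Put $\ck=\Arr(\cc)$.

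One step of the small object argument for $I'$ replaces $f$ by the induced map to $\cod f$ from the pushout of
\[
\coprod_{i\in I'}\ck(i,f)\cdot\cod i\ \longleftarrow\ \coprod_{i\in I'}\ck(i,f)\cdot\dom i\ \longrightarrow\ \dom f .
\]
Iterating $\lambda$ times, with colimits at limit stages, gives a functor $R\colon\ck\to\ck$ such that $f$ is a trivial cofibration followed by the fibration $Rf$ \cite[Theorem~2.1.14]{Hovey}. The functors $\ck(i,-)$, $\dom$ and $\cod$ preserve $\lambda$-filtered colimits, and this property passes to copowers, colimits and composites. So $R$ preserves $\lambda$-filtered colimits.

For $i\in I$, a morphism $p\colon i\to g$ of $\ck$ is a commutative square. Call it \emph{solvable} if it has a diagonal filler or, equivalently, if it factors through the morphism $\sigma_i=(i,1)\colon i\to 1_{\cod i}$ of $\ck$. Solvability is preserved by postcomposition. By two out of three, $f\in W$ exactly when $Rf$ is a trivial fibration. Thus
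\begin{equation}\label{eq:W}
f\in W\iff\text{every }p\colon i\to Rf\text{ with }i\in I\text{ is solvable.}
\end{equation}

A \emph{test} is a pair $(A,q)$ with $A\in\ck_\lambda$ and $q\colon i\to RA$ for some $i\in I$. There is only a set of tests, and each determines a set of morphisms
\[
S(A,q)=\{\,u\colon A\to B\text{ in }\ck_\lambda \;:\; Ru\circ q\text{ is solvable}\,\}.
\]

\begin{Lemma}\label{lem:tests}
An object $f$ of $\ck$ lies in $W$ if and only if, for each test $(A,q)$, every map $x\colon A\to f$ factors through a member of $S(A,q)$.
\end{Lemma}

\begin{proof}
Apply $R$ to the canonical diagram of $f$. This exhibits $Rf$ as a $\lambda$-filtered colimit, with a coprojection $Ry\colon RB\to Rf$ for each $y\colon B\to f$ with $B\in\ck_\lambda$. For $i\in I$, both $\ck(i,-)$ and $\ck(1_{\cod i},-)$ preserve this colimit.

Suppose that the condition holds. Any $p\colon i\to Rf$ has the form $Rx\circ q$ for a test $(A,q)$ and a map $x\colon A\to f$. Write $x=yu$ with $u\in S(A,q)$. Then $p=Ry\circ(Ru\circ q)$ is solvable, and so $f\in W$ by \eqref{eq:W}.

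Conversely, let $f\in W$, and let $(A,q)$ and $x$ be given. By \eqref{eq:W} we have $Rx\circ q=d\circ\sigma_i$ for some $d\colon1_{\cod i}\to Rf$. Write $d=Rx'\circ d'$ for some stage $x'\colon A'\to f$ of the canonical diagram. Now $q$ and $d'\sigma_i$ represent the same element of the filtered colimit $\ck(i,Rf)$. So there are a stage $y\colon B\to f$ and maps $u\colon A\to B$ and $u'\colon A'\to B$ over $f$ with
\[
Ru\circ q=Ru'\circ d'\circ\sigma_i .
\]
Thus $u\in S(A,q)$ and $x=yu$.
\end{proof}

\begin{Theorem}[Bourke]\label{thm:monad}
For the class $W$ of weak equivalences of a combinatorial model category $\cc$, these conditions are equivalent:
\begin{enumerate}
\item every small product of weak equivalences is a weak equivalence;
\item $W=\Inj(J)$ for some set $J$ of morphisms of $\Arr(\cc)$;
\item some monad on $\Arr(\cc)$ detects $W$;
\item some accessible monad on $\Arr(\cc)$ detects $W$.
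\end{enumerate}
They are satisfied if every object of $\cc$ is fibrant.
\end{Theorem}

\begin{proof}
Assume (1) and fix a test $(A,q)$. We claim that there is a single $u\in S(A,q)$ to which all weak equivalences are injective. If not, choose for each $u\in S(A,q)$ an $f_u\in W$ and a map $x_u\colon A\to f_u$ that does not factor through $u$. The product $\prod_uf_u$ lies in $W$, so by Lemma~\ref{lem:tests} the map
\[
(x_u)_u\colon A\to\textstyle\prod_uf_u
\]
factors through some $v\in S(A,q)$. Then so does its component $x_v$, which is a contradiction.

Let $J$ consist of one such $u$ for each test. Then $W\subseteq\Inj(J)$ by the claim, and $\Inj(J)\subseteq W$ by Lemma~\ref{lem:tests}. This proves (2).

Given (2), the domains of the members of $J$ are all $\mu$-presentable for some $\mu$, so Proposition~\ref{prop:monad} gives (4). Clearly (4) implies (3). A product of algebras for a monad carries an algebra structure, so (3) implies (1).

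For the last assertion, recall Ken Brown's lemma \cite[Lemma~1.1.12]{Hovey}: a functor between model categories that preserves trivial fibrations preserves weak equivalences between fibrant objects. For a set $D$, give $\cc^D$ the pointwise model structure. The product functor $\cc^D\to\cc$ preserves trivial fibrations, as these are defined by a right lifting property. So (1) holds when all objects are fibrant.
\end{proof}

Starting from (1), the proof never enlarges $\lambda$. The set $J$ that it produces lies in $\ck_\lambda$, and the resulting monad preserves $\lambda$-filtered colimits.

\section{Cones and multimonads}\label{sec:cones}

Without closure under products we must keep all of $S(A,q)$. Lemma~\ref{lem:tests} already describes $W$ as a cone injectivity class, so it remains to adapt Lemma~\ref{lem:weak} to cones.

\subsection{The small object argument with a choice of legs}

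A \emph{cone} $j$ is an object $A$, its \emph{vertex}, together with a set of morphisms out of $A$, its \emph{legs}. Let $J$ now be a set of cones. A problem in $C$ is a pair $(j,a)$ with $j\in J$ and $a$ a map from the vertex of $j$ to $C$. The object $C$ belongs to $\Inj(J)$ if, for each problem, $a$ extends along some leg of $j$. This class is again closed under retracts.

An algebraic injective assigns to each problem both a leg and an extension along that leg, and homomorphisms preserve both. As before we write $U\colon\AInj(J)\to\ck$ for the forgetful functor.

\begin{Proposition}\label{prop:multi}
Let $J$ be a set of cones in a locally presentable category $\ck$. Then $U$ is a right multiadjoint: that is, each $X/U$ has only a set of connected components, and each component has an initial object.
\end{Proposition}

\begin{proof}
Take $\lambda$ such that all the vertices are $\lambda$-presentable. Modify \eqref{eq:chain} by selecting one leg for each problem in $X_\alpha$ and attaching a cell along that leg only. Call a chain $(X_\alpha)_{\alpha\leq\lambda}$ built in this way, together with its selections, a \emph{run}. There is a set of possible selections at each stage, so by transfinite induction there is only a set of runs starting at $X$.

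Each run gives an algebraic injective $(X_\lambda,t)$ as in Lemma~\ref{lem:weak}. For each problem $(j,a)$ we choose a factorisation $a=\iota_\alpha a'$, and assign to $(j,a)$ the leg and the cell used for $(j,a')$ at stage $\alpha$.

Given $x\colon X\to U(C,c)$, construct a run and a cocone $h_\alpha\colon X_\alpha\to C$ simultaneously, starting from $h_0=x$. For a problem $(j,a')$ in $X_\alpha$, select the leg that $c$ assigns to $(j,h_\alpha a')$, and let $h_{\alpha+1}$ send the new cell to the corresponding extension. Put $h=h_\lambda$. If $a=\iota_\alpha a'$ then $ha=h_\alpha a'$, so $h$ preserves the assigned legs. It preserves the extensions by \eqref{eq:hom}. The runs therefore provide a weakly initial set in $X/U$. In particular there is only a set of components.

Next, $U$ creates connected limits. Indeed, in a connected diagram the problems $(j,\pi_da)$ of \eqref{eq:limit} are all assigned the same leg, and with this leg the earlier argument applies unchanged. So $X/U$ has connected limits, and hence so does each of its components $\cd$.

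Let $\cg$ be the small full subcategory of $\cd$ on the members of the weakly initial set that lie in $\cd$. Taking pullbacks turns any zigzag in $\cd$ into a span, and the apex of the span receives a map from an object of $\cg$. Hence $\cg$ is connected. The limit of the inclusion $\cg\to\cd$ is then a weakly initial object of $\cd$, and Lemma~\ref{lem:Freyd} gives an initial one.
\end{proof}

\subsection{A multimonad detecting weak equivalences}

A \emph{multimonad} on $\ck$, in the sense of Diers \cite{Diers}, is a presheaf $P$ on $\ck$ together with a monad on its category of elements $\el(P)$. The objects of $\el(P)$ are pairs $(X,s)$ with $s\in PX$, and a morphism $(X,s)\to(X',s')$ is a map $g\colon X\to X'$ with $g^*s'=s$. An algebra structure on $X\in\ck$ consists of an element $s\in PX$ and an algebra structure on $(X,s)$. Detection has the same meaning as before.

\begin{Theorem}[Bourke]\label{thm:multi}
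The class $W$ of weak equivalences of any combinatorial model category $\cc$ has the following properties:
\begin{enumerate}
\item $W=\Inj(J)$ for some set $J$ of cones in $\Arr(\cc)$;
\item some multimonad on $\Arr(\cc)$ detects $W$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $J$ contain, for each test $(A,q)$, the cone with vertex $A$ and set of legs $S(A,q)$. Then (1) is Lemma~\ref{lem:tests}.

For (2) we use the multimonad induced by the right multiadjoint $U$ of Proposition~\ref{prop:multi}. Explicitly, let $PX$ be the set of components of $X/U$, made into a presheaf by precomposition. Then $U$ lifts to a functor $V\colon\AInj(J)\to\el(P)$, which pairs $UZ$ with the component of $1_{UZ}\colon UZ\to UZ$. The comma category $(X,s)/V$ is the component $s$ of $X/U$, and so has an initial object. Thus $V$ has a left adjoint $F$, and the multimonad is $(P,VF)$.

If $f\in W$ then $f=UZ$ for some $Z$ by (1), and $VZ$ is a $VF$-algebra lying over $f$. Conversely, a $VF$-algebra $(f,s)$ is a retract of $VF(f,s)$. Then $f$ is a retract of the injective object $UF(f,s)$, and so $f\in W$ by (1).
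\end{proof}

\end{document}
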